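# The K-theory tower of truncated polynomial algebras: exact formulas and vanishing in mixed characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a regular $\mathbb F_p$-algebra $A$, Hesselholt determined the map $K_*(A[x]/x^m,(x))\to K_*(A[x]/x^n,(x))$ up to an extension problem. We solve this problem and determine the whole tower, for every Cartier smooth $\mathbb F_p$-algebra. We also determine the tower for smooth algebras over $p$-torsion-free perfectoid rings. Finally, we extend Hesselholt's vanishing theorem to all $m>n$ and, with finite coefficients, to regular rings of mixed characteristic.

## 1. Introduction

Fix a prime $p$ and write $K(A,m)=K(A[x]/(x^m),(x))$. For $m>n\ge1$, let $f\colon K(A,m)\to K(A,n)$ be induced by the projection, and put $\kappa=mn/(m-n)$.

### Previous results

For a regular noetherian $\mathbb F_p$-algebra $A$, Hesselholt and Madsen [HM97, HM01] constructed a long exact sequence
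$$\cdots\to\bigoplus_{i\ge0}\mathbb W_{i+1}\Omega^{q-2i}_A\xrightarrow{V_m}\bigoplus_{i\ge0}\mathbb W_{m(i+1)}\Omega^{q-2i}_A\to K_{q+1}(A,m)\to\cdots.$$
Hesselholt [H08, Thm. A] showed that $f$ induces a map of these sequences. It is zero on the left term. On the middle term it is restriction followed by multiplication by a Witt vector with explicit divisor. He deduced that $f_*=0$ in large degrees if $A$ is $F$-finite and $m>n+1$ [H08, Thm. B].

When $p\mid m$, the map $V_m$ is generally not injective. These results then describe only a subgroup and a quotient of $K_{q+1}(A,m)$, and the effect of $f_*$ on each.

Speirs [Sp] and Sulyma [Su23] gave new proofs over perfect fields and perfect rings, respectively; Sulyma also treats $f_*$. Sulyma and Riggenbach [Ri] computed the groups when $A$ is perfectoid. Riggenbach also expressed them through prismatic cohomology for curves over perfectoid rings and for discrete valuation rings. For $A=\mathbb Z$, their ranks and orders are known [AGH].

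Recently Sulyma [Su26] computed the relevant representation-graded TR-groups for smooth algebras over perfect rings and $p$-torsion-free perfectoid rings. He notes that this makes the functoriality in $m$ computable, and defers that application to a companion paper.

### New results

Let $I_p$ be the set of positive integers prime to $p$. For $j\in I_p$, put
$$\nu(N,j)=\#\{r\ge0: p^rj\le N\}.$$
Write $m=p^vm_0$ with $m_0\in I_p$. For $i\ge0$ and $j\in I_p$, define:

- $s=\nu(m(i+1),j)$;
- $h=\min(s,v)$ if $m_0\mid j$, and $h=s$ otherwise;
- $\epsilon=1$ if $j$ is the prime-to-$p$ part of $m(i+1)$, and $\epsilon=0$ otherwise;
- $\alpha_m=\sum_{k=1}^{i}\nu(mk,j)$ and $\beta_m=\alpha_m-s+h+\epsilon$.

A prime mark, as in $s',h',\epsilon'$, denotes the same quantity for $n$. Define the following quotient of $W\Omega^a_A$:
$$M^a_{m,i,j}(A)=\begin{cases}W_h\Omega^a_A,&\epsilon=0,\\ W_{h+1}\Omega^a_A/V^h\Omega^a_A,&\epsilon=1.\end{cases}$$

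An $\mathbb F_p$-algebra is *Cartier smooth* [KM] if its cotangent complex is a flat module in degree $0$ and all inverse Cartier maps $\Omega^a_A\to H^a(\Omega_A^\bullet)$ are bijective. Regular noetherian rings, perfect rings and valuation rings of characteristic $p$ are examples.

**Theorem 1.** *For Cartier smooth $\mathbb F_p$-algebras $A$ there are natural isomorphisms*
$$K_{q+1}(A,m)\cong\bigoplus_{i\ge0}\bigoplus_{j\in I_p}M^{q-2i}_{m,i,j}(A)$$
*such that, for all $m>n$, the map $f_*$ preserves the summands and is induced on the $(i,j)$ summand by*
$$V^{\alpha_m-\alpha_n}F^{\beta_m-\beta_n}\colon W\Omega_A^{q-2i}\to W\Omega_A^{q-2i}.$$
*Both exponents are nonnegative.*

For example, $F$ identifies $W_2\Omega^a_A/V\Omega^a_A$ with the closed forms $Z\Omega^a_A$, so
$$K_{q+1}(A,p)\cong\bigoplus_{i\ge0}\Big(Z\Omega_A^{q-2i}\oplus(\Omega_A^{q-2i})^{(p-1)(i+1)-1}\Big).$$
For $p=2$ and $i=j=1$, the levels $m=4,3,2$ of the tower are
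$$W_3\Omega^a/V^2\Omega^a\xrightarrow{V}W_3\Omega^a\xrightarrow{F}W_2\Omega^a/V\Omega^a.$$
The maps $F^{s-h-\epsilon}\colon W_s\Omega^a\to M^a_{m,i,j}$, which need not be surjective, intertwine Hesselholt's map $p^{\alpha_m-\alpha_n}R^{s-s'}$ with ours.

**Corollary 2.** *Let $A$ be a regular noetherian $\mathbb F_p$-algebra and let $m>n$. Then $f_*$ vanishes on $K_{q+1}(A,m)$ if and only if $\alpha_m-\alpha_n\ge h'$ for all $(i,j)$ with $\Omega_A^{q-2i}\neq0$. If $\Omega^a_A=0$ for $a>D$, this holds for all $q\ge D+18p\kappa^2/n$.*

Next let $\mathcal O$ be a $p$-torsion-free perfectoid ring. Let $\xi$ generate the kernel of $\theta\colon A_{\inf}(\mathcal O)\to\mathcal O$, and put $\xi^{(s)}=\prod_{0\le r<s}\varphi^{-r}(\xi)$. Let $\theta_\infty\colon A_{\inf}(\mathcal O)\to W(\mathcal O)$ be the ring map with ghost components $\theta\varphi^k$.

For a smooth $\mathcal O$-algebra $A$, let $W_r\Omega^a$ be the $p$-completed Langer–Zink forms of $A/\mathcal O$. Put $\mathbb W_N\Omega^a=\prod_{j\in I_p}W_{\nu(N,j)}\Omega^a$. As usual, $V_m$ sends factor $j$ to factor $m_0j$ by $m_0V^v$.

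**Theorem 3.** *For smooth $\mathcal O$-algebras $A$ there are natural isomorphisms*
$$K_{q+1}(A,m;\mathbb Z_p)\cong\bigoplus_{i\ge0}\mathbb W_{m(i+1)}\Omega^{q-2i}/V_m\mathbb W_{i+1}\Omega^{q-2i}.$$
*On the $(i,j)$ factor, $f_*$ is restriction followed by multiplication by*
$$\theta_\infty\Big(\prod_{k=1}^i\xi^{(\nu(mk,j))}/\xi^{(\nu(nk,j))}\Big).$$

Say that a ring $A$, not necessarily commutative, satisfies $\mathrm S(D)$ if the fibre of
$$\varphi\colon \mathrm{THH}(A)/p\to \mathrm{THH}(A)^{tC_p}/p$$
has no homotopy above degree $D$. This holds for some $D$ when $A$ is smooth over $\mathbb F_p$ or over a perfectoid ring (see §4).

By Mathew [Ma, Cor. 1.5], $\mathrm S(D)$ also holds if $A$ is $p$-torsion-free, excellent and regular, $A/p$ is $F$-finite, and $\dim A_{\mathfrak p}+\log_p[k(\mathfrak p):k(\mathfrak p)^p]\le D$ for all primes $\mathfrak p\ni p$. Thus every regular ring of finite type over $\mathbb Z$ satisfies some $\mathrm S(D)$.

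**Theorem 4.** *For each $N\ge1$ there is a constant $C=C(p,N)$ with the following property. If $A$ satisfies $\mathrm S(D)$ and $m>n$, then*
$$f_*\colon K_q(A,m;\mathbb Z/p^N)\to K_q(A,n;\mathbb Z/p^N)$$
*is zero for all $q\ge\max(2D+4,\ p^{C\kappa})$.*

Proposition 6.2 shows that both the finite coefficients and the exponential dependence on $\kappa$ are necessary.

The principal new results are Theorems 1 and 4. The groups in Theorem 3 can also be extracted from [Su26]; we derive them directly, together with the maps.

We use Hesselholt's geometric description of $f$, Speirs's method for computing TC, and Riggenbach's presentation of homotopy fixed points. The use of Euler classes in $ku$ follows an idea in [Ma, §3].

## 2. The weight decomposition

All of THH, TR, $\mathrm{TC}^-$ and TP are $p$-completed. Unless stated otherwise, equivariant means Borel equivariant. Let $A$ be any ring and put $X=\mathrm{THH}(A)$.

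Let $\mathbb C(c)$ be the weight $c$ character of the circle $\mathbb T$. Put
$$\lambda_c=\mathbb C(1)\oplus\dots\oplus\mathbb C(c),\qquad S_d(c)=(\mathbb T/C_d)_+\wedge S^{\lambda_c}.$$
For $d\geq1$, let $B_d(m)$ be the weight $d$ part of the cyclic bar construction of the pointed monoid $\{0,1,x,\dots,x^{m-1}\}$. Write $\delta=\lfloor(d-1)/m\rfloor$ and $\delta'=\lfloor(d-1)/n\rfloor$. We use three known facts.

**(G1)** [HM97, Thm. B]. There is a cofibre sequence $S_{d/m}(\delta)\to S_d(\delta)\to B_d(m)$. The first map is the projection, and the first term is a point if $m\nmid d$.

**(G2)** [H08, Lemma 3.1 and Prop. 3.2]. Up to equivariant homotopy, $f\colon B_d(m)\to B_d(n)$ is compatible with the inclusion $S_d(\delta)\to S_d(\delta')$. Moreover, it factors as
$$B_d(m)\to S_d(\lfloor d/m\rfloor)\xrightarrow{\text{inclusion}}S_d(\delta')\to B_d(n).$$

**(G3)** (See [HM97, Sp].) The complex $B_d(m)$ is finite. Its $C_p$-fixed points are $B_{d/p}(m)$ if $p\mid d$, and a point otherwise. Consequently $(X\otimes B_{pd}(m))^{tC_p}\simeq X^{tC_p}\otimes B_d(m)$, and the cyclotomic Frobenius on $X\otimes B_d(m)$ becomes $\varphi\otimes\mathrm{id}$.

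For fixed $j\in I_p$, put
$$\delta_r=\Big\lfloor\frac{p^rj-1}{m}\Big\rfloor,\qquad H_r=(X\otimes B_{p^rj}(m))^{h\mathbb T},\qquad T_r=(X\otimes B_{p^rj}(m))^{t\mathbb T}.$$
Note that $\lfloor\delta_r/p\rfloor=\delta_{r-1}$ for $r\ge1$, and that $T_0=0$.

The relative THH of $A[x]/x^m$ is $\bigoplus_{d\ge1}X\otimes B_d(m)$. By (G1), the connectivity of the summands tends to infinity, so this sum is also a product. McCarthy's theorem [Mc] and the Nikolaus–Scholze formula [NS] give, as in [Sp],
$$K(A,m)^\wedge_p\simeq\prod_{j\in I_p}Z_j(m),\qquad Z_j(m)=\operatorname{fib}\Big(\prod_{r\ge0}H_r\xrightarrow{\mathrm{can}-\varphi}\prod_{r\ge0}T_r\Big).\tag{2.1}$$
Here $\mathrm{can}\colon H_r\to T_r$ and $\varphi\colon H_r\to T_{r+1}$. The decomposition is compatible with $f$.

**Lemma 2.1.** *The spectrum $Z_j(m)$ has a complete filtration with quotients $\Sigma(X\otimes B_{p^rj}(m))_{h\mathbb T}$, which are $(2\delta_r+1)$-connective. The fibre of $Z_j(m)\to H_r$ is the product of a $(2\delta_{r+1}+1)$-connective spectrum and a finite extension of the spectra $\operatorname{fib}(\varphi\colon H_k\to T_{k+1})$, $k<r$.*

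*Proof.* Filter both products in (2.1) by the index. The quotients are the fibres of can, which are the stated homotopy orbits. Their connectivity follows from (G1).

After $H_r$ is removed, $\mathrm{can}-\varphi$ is the product of two maps,
$$\prod_{k>r}H_k\to\prod_{k>r}T_k\qquad\text{and}\qquad\prod_{k<r}H_k\to\prod_{1\le k\le r}T_k.$$
The first is triangular with diagonal can. The second is triangular with diagonal $-\varphi$. ∎

## 3. Base change from a perfectoid ring

In §§3–5, $\mathcal O$ is either $\mathbb F_p$ or a $p$-torsion-free perfectoid ring, and $A$ is a commutative $\mathcal O$-algebra. Put
$$\mathbb A=A_{\inf}(\mathcal O),\quad X_0=\mathrm{THH}(\mathcal O),\quad P=\mathrm{TC}^-(\mathcal O),\quad Q=\mathrm{TP}(\mathcal O).$$
By [BMS2, Props. 6.2, 6.3], for a suitable $\xi$ we have
$$P_*=\mathbb A[u,t]/(ut-\xi),\qquad Q_*=\mathbb A[\sigma^{\pm1}],\qquad |u|=|\sigma|=2,\quad |t|=-2,$$
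$$\mathrm{can}(u)=\xi\sigma,\quad \mathrm{can}(t)=\sigma^{-1},\quad\varphi(u)=\sigma,\quad\varphi(t)=\varphi(\xi)\sigma^{-1}.$$

Write $\xi_k=\varphi^k(\xi)$. The symbol $\doteq$ means equality up to a unit of $\mathbb A$ independent of $A$. For $\mathcal O=\mathbb F_p$ we have $\xi_k\doteq p$. Quotients of spectra denote cofibres.

Since $X_0$ is even, the homotopy fixed point spectral sequence provides an equivariant Thom equivalence $X_0\otimes S^\lambda\simeq\Sigma^{2\dim\lambda}X_0$ for every complex representation $\lambda$. Let $[c]\in P_{-2}$ be the Euler class of $\mathbb C(c)$. The cofibre sequence
$$(\mathbb T/C_c)_+\to S^0\to S^{\mathbb C(c)}\tag{3.1}$$
gives $X^{hC_c}=\mathrm{TC}^-(A)/[c]$ and $X^{tC_c}=\mathrm{TP}(A)/[c]$. These depend only on $v_p(c)$, and by [Ri, Lemma 3.1],
$$[c]\doteq t\,\xi_1\cdots\xi_{v_p(c)}.\tag{3.2}$$

We use two principles repeatedly.

**Base change.** Let $B$ lie in the thick subcategory generated by complex representation spheres, and put $N_B=(X_0\otimes B)^{h\mathbb T}$. Then, naturally in $A$ and $B$,
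$$(X\otimes B)^{h\mathbb T}\simeq \mathrm{TC}^-(A)\otimes_PN_B,$$
$$(X\otimes B)^{t\mathbb T}\simeq\mathrm{TP}(A)\otimes_{\mathrm{can},P}N_B,\qquad (X^{tC_p}\otimes B)^{h\mathbb T}\simeq\mathrm{TP}(A)\otimes_{\varphi,P}N_B.$$
Indeed, the comparison maps are exact in $B$, and the Thom equivalence shows that they are equivalences for spheres. By (3.1) and (G1), this applies to the orbits $(\mathbb T/C_c)_+$, their duals, and $B_d(m)$.

The operators $F$, $V$ and $d$ on homotopy fixed points and Tate constructions are induced by stable maps of orbits. They are therefore base changed from $\mathcal O$.

**Rigidity.** Let $e\in P_*$ be homogeneous. A $P$-module map from $P/e$ to a module with even homotopy is determined up to homotopy by the image of $1$. Indeed, the ambiguity lies in an odd homotopy group of the target. The same holds over $Q$. Thus identities between base-changed maps of this kind can be checked on $1$, over $\mathcal O$.

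Define
$$e_r=\begin{cases}t\,\xi_1\cdots\xi_r,&m\nmid p^rj,\\ \xi_{r-v+1}\cdots\xi_r,&m\mid p^rj.\end{cases}$$

**Proposition 3.1.** *There are natural equivalences*
$$H_r\simeq\Sigma^{2\delta_r+1}\mathrm{TC}^-(A)/e_r,\qquad T_r\simeq\Sigma^{2\delta_r+1}\mathrm{TP}(A)/e_r.$$
*Up to units of $Q_*$, the maps* can *and $\varphi$ are induced by those of $\mathrm{TC}^-(A)$, and $f\colon T_r\to T'_r$ is the base change of the map $Q/e_r\to Q/e_r'$ sending $1$ to*
$$E_r=\prod_{0\le k<r}\xi_{r-k}^{\,\delta'_k-\delta_k}.$$

*Proof.* By base change we may assume $A=\mathcal O$. Put $d=p^rj$. By (3.1), $N_{S_d(\delta)}=\Sigma^{2\delta+1}P/[d]$.

If $m\mid d$, the projection in (G1) extends to a map of the sequences (3.1) that is the identity on $S^0$. It therefore induces the map $P/[d/m]\to P/[d]$ given by multiplication by $[d]/[d/m]$. Now (3.2) gives the formulas for $H_r$ and $T_r$.

By (G3) and base change, $\varphi$ sends the generator of $H_r$ to a generator of the $Q_*$-module $\pi_*T_{r+1}$. This generator is a unit of $Q_*$ times the standard one, since the $\xi_k$ lie in the Jacobson radical of $\mathbb A$. Rigidity identifies $\varphi$.

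By (G2), $f$ multiplies the generator by $\prod_{\delta_r<c\le\delta'_r}[c]$. The exponent of $\xi_l$ in this product is the number of multiples of $p^l$ in $(\delta_r,\delta_r']$. For $1\le l\le r$, this number is $\delta'_{r-l}-\delta_{r-l}$. If it is positive for some $l>r$, it is positive for all $l\le r$. In that case both the product and $E_r$ vanish modulo $e'_r$. ∎

## 4. Homotopy groups of the terms

Now let $A$ be smooth over $\mathcal O$. We use two known theorems.

**Hesselholt's HKR theorem.** There is a natural isomorphism $\mathrm{TR}^r_*(A)=W_r\Omega^*[u]$, and the inclusion of $W_r\Omega^*$ commutes with $R,F,V,d$. Here $u$ lifts the class of the same name in $X_0^{hC_{p^{r-1}}}$. For $\mathbb F_p$ this is [H96, Thm. B]. For the perfectoid form see [Su26, §1] and the relative HKR theorem [Mao, Prop. 4.9].

**The Segal conjecture for smooth algebras.** The map $\varphi\colon X\to X^{tC_p}$ is an isomorphism on homotopy in large degrees. See [H18, Prop. 6.6] for $\mathbb F_p$, and [BS, Thm. 15.3] and [Ri, §2.2] in general.

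Recall also that the kernel of $R\colon W_{r+1}\Omega^a\to W_r\Omega^a$ is $V^r\Omega^a+dV^r\Omega^{a-1}$. If $\mathcal O$ is $p$-torsion-free, so is $W_r\Omega^a$; this follows from the Langer–Zink basis and étale base change [LZ].

**Lemma 4.1.** *We have $\pi_*X^{tC_{p^r}}=W_r\Omega^*[\sigma^{\pm1}]$, compatibly with $F$ and $V$, and*
$$\pi_*X^{hC_{p^r}}=\bigoplus_{k\ge0}W_{r+1}\Omega^*u^k\oplus\bigoplus_{k<0}W_r\Omega^*t^{-k}.$$
*Both* can *and $\varphi$ preserve the form degree and the index $k$. For $k\ge0$,*
$$\varphi(\omega u^k)=\omega\sigma^k,\qquad \mathrm{can}(\omega u^k)=\xi^kR(\omega)\sigma^k.$$
*For $k<0$, we have $\mathrm{can}(\omega t^{-k})=\omega\sigma^k$.*

*Proof.* We use the standard pullback square [NS, §II.4]
$$\begin{array}{ccc}\mathrm{TR}^{r+1}(A)&\xrightarrow{R}&\mathrm{TR}^r(A)\\ {\scriptstyle\Gamma_r}\downarrow&&\downarrow{\scriptstyle\hat\Gamma_r}\\ X^{hC_{p^r}}&\xrightarrow{\mathrm{can}}&X^{tC_{p^r}},\end{array}\qquad \hat\Gamma_{r+1}=\varphi\,\Gamma_r.$$
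The Segal conjecture and induction show that $\hat\Gamma_r$ is an isomorphism in large degrees. It commutes with $F$ and $V$, and sends $u$ to the unit $\sigma$. This gives the Tate groups.

Thus $\hat\Gamma_r$ is injective on homotopy, with cokernel $\bigoplus_{k<0}W_r\Omega^*\sigma^k$. For $k<0$ we have $\mathrm{can}(\Gamma_r(\omega)t^{-k})=R(\omega)\sigma^k$, so can maps onto this cokernel. The Mayer–Vietoris sequence shows that $\Gamma_r$ is injective with the same cokernel.

Finally, $V$ and $d$ are $P$-linear, and $t$ acts by zero on $\pi_*X$. Hence $t$ kills $V^r\Omega^*+dV^r\Omega^*$, and $\Gamma_r(\omega)t^{-k}$ depends only on $R\omega$. This gives the splitting. The formulas follow from the square. ∎

In the torsion-free case we need the map $\vartheta_r\colon\mathbb A=Q_0\to\pi_0X_0^{tC_{p^r}}=W_r(\mathcal O)$. It satisfies
$$F\vartheta_{r+1}=\vartheta_r,\qquad R\vartheta_{r+1}\varphi=\vartheta_r,\qquad\vartheta_1\varphi=\theta.$$
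Comparing ghost components gives
$$\vartheta_r=\theta_\infty\varphi^{-r}\quad\text{in }W_r(\mathcal O).\tag{4.1}$$

For $\mathcal O=\mathbb F_p$ we have $X^{tC_{p^l}}=\mathrm{TP}(A)/p^l$. Since $F(1)=1$ and $V(1)=p$ over $\mathbb F_p$, rigidity gives the following rule.

**(4.2)** *If $b+l\ge l'$, the map $Q/p^l\to Q/p^{l'}$ with $1\mapsto p^b$ induces the map $W_l\Omega^*\to W_{l'}\Omega^*$ given by $V^bF^{b+l-l'}$.*

The next lemma solves the extension problem.

**Lemma 4.2.** *Let $\mathcal O=\mathbb F_p$ and $v\ge1$, and put $Y=\mathrm{TC}^-(A)/p^v$. There is a natural decomposition $\pi_*Y=\bigoplus G^{a,k}$, with $G^{a,k}$ in degree $a+2k$. Both* can *and $\varphi$ map $G^{a,k}$ to $W_v\Omega^a\sigma^k$, and:*

1. *For $k\ge1$: $G^{a,k}=W_v\Omega^a$, $\varphi=\mathrm{id}$, and $\mathrm{can}\doteq p^{k-1}VR$.*
2. *For $k=0$: $G^{a,0}=W_{v+1}\Omega^a/V^v\Omega^a$, $\varphi=F$ is injective, and $\mathrm{can}=R$.*
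3. *For $k<0$: $G^{a,k}=W_v\Omega^a$ and $\mathrm{can}=\mathrm{id}$.*

*Proof.* Since $ut\doteq p$, there are base-changed maps
$$\rho\colon X^{hC_{p^v}}=\mathrm{TC}^-(A)/tp^v\to Y,\qquad 1\mapsto1,$$
$$\iota\colon\Sigma^2X^{hC_{p^{v-1}}}=\Sigma^2\mathrm{TC}^-(A)/tp^{v-1}\to Y,\qquad1\mapsto u.$$
By rigidity,
$$\varphi\rho=F\varphi,\quad \mathrm{can}\,\rho=\mathrm{can},\quad\varphi\iota=\sigma\varphi,\quad\mathrm{can}\,\iota\doteq\sigma V\mathrm{can},\quad u\rho=\iota F.\tag{4.3}$$
Define
$$G^{a,k}=\begin{cases}\iota(W_v\Omega^au^{k-1}),&k\ge1,\\ \rho(W_{v+1}\Omega^a),&k=0,\\ \rho(W_v\Omega^at^{-k}),&k<0.\end{cases}$$
Lemma 4.1 and (4.3) give the formulas for can and $\varphi$, and show that both preserve $(a,k)$.

The factorization $tp^v=t\cdot p^v$ gives a cofibre sequence
$$X\xrightarrow{V^v}X^{hC_{p^v}}\xrightarrow{\rho}Y\xrightarrow{\partial}\Sigma X,\tag{4.4}$$
whose first map is identified by rigidity. In particular, $\rho$ kills $V^v\Omega^a$.

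The cofibre sequence $\mathrm{TP}/p\to\mathrm{TP}/p^{v+1}\to\mathrm{TP}/p^v$ and (4.2) show that $V^v\Omega^a$ is exactly the kernel of $F\colon W_{v+1}\Omega^a\to W_v\Omega^a$. So one of can and $\varphi$ is injective on each group listed in 1–3. Hence $G^{a,k}$ is that group. Since both maps preserve $(a,k)$, the sum of the $G^{a,k}$ is direct.

It remains to show that the sum is all of $\pi_*Y$. The map $\partial$ is the boundary map of $\mathrm{TC}^-(A)/p^v$ followed by reduction modulo $t$. The map $\iota$ comes from the factorization $p^v\doteq tp^{v-1}\cdot u$, so it is compatible with boundary maps. Thus $\partial\iota$ is, up to a shift and a unit, the base change of
$$b\colon P/tp^{v-1}\to\Sigma^{-1}P\to\Sigma^{-1}P/t.$$

We have $\pi_0(P/t)=\mathbb F_p$ and $\pi_1(P/t)=0$. Therefore every $P$-module map $P/tp^{v-1}\to\Sigma^{-1}P/t$ is an $\mathbb F_p$-multiple of $b$. The operator $F^{v-1}d$ is such a map. It is nonzero, because after base change to $\mathbb F_p[y]$ it sends $[y]$ to $y^{p^{v-1}-1}dy$. Hence
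$$\partial\iota\doteq F^{v-1}d.$$

By [Il, I.3.8 and I.3.11], the kernel of $V^v\colon\Omega^{a+1}\to W_{v+1}\Omega^{a+1}$ is $F^{v-1}dW_v\Omega^a$. So the $G^{a,k}$ with $k\ge1$ map onto the image of $\partial$. By (4.4), these groups and the image of $\rho$ generate $\pi_*Y$. Finally, $\rho(\omega u^k)=\iota(F(\omega)u^{k-1})$ for $k\ge1$, so the image of $\rho$ lies in the sum of the $G^{a,k}$. ∎

## 5. The tower

We continue to assume that $A$ is smooth over $\mathcal O$.

### The groups

We decompose $\pi_*H_r$ and $\pi_*T_r$ using Proposition 3.1. There are three cases.

- If $m\nmid p^rj$, use Lemma 4.1.
- If $m\mid p^rj$ and $\mathcal O=\mathbb F_p$, use Lemma 4.2. Both spectra vanish if $v=0$.
- If $m\mid p^rj$ and $\mathcal O$ is torsion-free, then $\mathrm{TC}^-(A)/e_r$ is the cofibre of the transfer $V^v\colon X^{hC_{p^{r-v}}}\to X^{hC_{p^r}}$, and similarly for TP. This map is injective on homotopy because $F^vV^v=p^v$. So Lemma 4.1 applies with every group divided by the image of $V^v$.

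Let $H_r^{a,i}$ and $T_r^{a,i}$ be the summands of form degree $a$ and index $k=i-\delta_r$. They lie in degree $a+2i+1$.

The maps can and $\varphi$ preserve $(a,i)$. So does $f\colon\pi_*T_r\to\pi_*T'_r$. In characteristic $p$ this follows from (4.2). In the torsion-free case, $f$ is induced by multiplication by $E_r$ on quotients of $\pi_*X^{tC_{p^r}}$.

Put $s=0$ if $i<0$. Then
$$i-\delta_r\ge0\iff p^rj\le m(i+1)\iff r<s.$$
The case $m\mid p^rj$ and $i=\delta_r$ occurs exactly when $p^rj=m(i+1)$, that is, when $\epsilon=1$ and $r=s-1$. Consequently:

- $\mathrm{can}\colon H_r^{a,i}\to T_r^{a,i}$ is bijective for $r\ge s$;
- $\varphi\colon H^{a,i}_r\to T^{a,i}_{r+1}$ is bijective for $r<s-1$, and injective for $r=s-1$.

Consider the equations $\mathrm{can}(y_r)-\varphi(y_{r-1})=z_r$. Given the $z_r$ and $y_{s-1}$, they have a unique solution: solve upwards using can and downwards using $\varphi$. So $\mathrm{can}-\varphi$ is surjective on homotopy, and
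$$\pi_{q+1}Z_j(m)=\bigoplus_{a+2i=q}Z^{a,i},\qquad Z^{a,i}\cong H^{a,i}_{s-1}\overset{\varphi}{\hookrightarrow}T_s^{a,i}.\tag{5.1}$$
Here $Z^{a,i}=0$ if $s=0$.

For $\mathcal O=\mathbb F_p$, the group $H_{s-1}^{a,i}$ is $M^a_{m,i,j}$. In the torsion-free case it is $W_s\Omega^a/V^vW_{s-v}\Omega^a$ if $m_0\mid j$, and $W_s\Omega^a$ otherwise. These are the groups in Theorems 1 and 3.

By (5.1), $\pi_*Z_j(m)$ embeds in $\prod_r\pi_*T_r$. Hence $f_*$ preserves $(a,i)$.

For $y=(y_r)\in Z^{a,i}$, put $w_r=\mathrm{can}(y_r)=\varphi(y_{r-1})$. Then $f_*y$ is determined by $f(w_{s'})$. To compute this, let
$$c_r=\#\{1\le k\le i: nk<p^rj\le mk\}=\begin{cases}\delta'_r-\delta_r,&r<s',\\ i-\delta_r,&s'\le r<s,\\0,&r\ge s.\end{cases}\tag{5.2}$$
Note that $\sum_rc_r=\alpha_m-\alpha_n$.

### The maps in the torsion-free case

For $s'\le r<s$, Lemma 4.1 and (4.1) give
$$w_r\doteq\theta_\infty(\varphi^{-r}\xi)^{c_r}Rw_{r+1}.$$
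By Proposition 3.1 and (4.1), $f$ acts on $T_{s'}^{a,i}$ by $\prod_{r<s'}\theta_\infty(\varphi^{-r}\xi)^{c_r}$, up to a unit. Thus
$$f_*\doteq\theta_\infty\Big(\prod_r\varphi^{-r}(\xi)^{c_r}\Big)R^{s-s'}.\tag{5.3}$$
By the definition of $c_r$, this is the map in Theorem 3, up to a unit.

### The maps in characteristic $p$

Put $l_r=\min(r,v)$ if $m_0\mid j$, and $l_r=r$ otherwise. Then
$$T_r^{a,i}=W_{l_r}\Omega^a,\qquad l_s=h,\qquad r-l_r=\#\{k<r:m\mid p^kj\}.$$
The group $W\Omega^a$ is $p$-torsion-free, and $FV=VF=p$. We may therefore compute with representatives in $W\Omega^a[1/p]$, where $F^{-1}=V/p$.

Let $\omega\in W\Omega^a$ represent $y_{s-1}$. Up to units, $w_s$ is represented by $F^\epsilon\omega$. For $s'\le r<s$, Lemmas 4.1 and 4.2 take a representative of $w_{r+1}$ to one of $w_r$ by the operator
$$p^{c_r}\ \text{ if }m\nmid p^rj,\qquad p^{c_r}F^{-1}\ \text{ if }m\mid p^rj.$$
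The second operator is $p^{c_r-1}V$ unless $\epsilon=1$ and $r=s-1$. In that case it sends $F\omega$ to $\omega$, as Lemma 4.2(2) requires.

The second case occurs $g=(s-h)-(s'-l_{s'})$ times. Put $b=\sum_{r<s'}c_r$. By Proposition 3.1 and (4.2), $f$ acts on $T^{a,i}_{s'}$ by $p^bF^{l_{s'}-h'}$. Hence $f(w_{s'})$ is represented, up to a unit, by
$$p^{\alpha_m-\alpha_n}F^{\epsilon-(s-h)+(s'-h')}\omega=F^{\epsilon'}V^{\alpha_m-\alpha_n}F^{\beta_m-\beta_n}\omega.\tag{5.4}$$

To check that the last exponent is nonnegative, write
$$\beta_m-\beta_n=(b+l_{s'}-h'-\epsilon')+\Big(\sum_{s'\le r<s}c_r-g+\epsilon\Big).$$
If $m\mid p^rj$, then $\delta'_r>\delta_r$. So $b\ge s'-l_{s'}$, and the first bracket is at least $s'-h'-\epsilon'\ge0$. The second bracket is nonnegative because $c_r\ge1$ for all but $\epsilon$ of the $g$ relevant indices.

The embedding (5.1) for $n$ is $F^{\epsilon'}$, up to a unit. So (5.4) gives
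$$f_*\doteq V^{\alpha_m-\alpha_n}F^{\beta_m-\beta_n}.$$

### Removing the units

In both theorems, the stated maps are $\mathbb A$-linear and compose correctly along the tower. Fix $(a,i,j)$. The map from level $m+1$ to level $m$ is a unit $\gamma_m$ times the stated map. Multiply the identification at level $m$ by $\gamma_1\cdots\gamma_{m-1}$.

All consecutive maps, and hence all maps, are then exactly as stated. This also absorbs the choice of $\xi$. We have proved Theorem 3, and Theorem 1 for smooth $A$.

### Cartier smooth algebras

Both sides of Theorem 1 commute with filtered colimits, so it holds for ind-smooth algebras. We pass to a Cartier smooth $A$ by the method of [KM].

Choose a functorial simplicial resolution $A_\bullet\to A$ by polynomial $\mathbb F_p$-algebras. THH and homotopy orbits commute with geometric realization. By Lemma 2.1, so does (2.1). For $\mathbb F_p$-algebras the relative K-groups are $p$-primary torsion. The groups of (2.1) have bounded exponent in each degree, by Lemma 2.1, and so the completion changes nothing. We obtain a first-quadrant spectral sequence, natural in $m$:
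$$E^2_{k,q}=\pi_kK_q(A_\bullet,m)\Longrightarrow K_{k+q}(A,m).$$
It suffices to show that $M^a_{m,i,j}(A_\bullet)$ resolves $M^a_{m,i,j}(A)$. The assertion on $\pi_0$ holds because truncated de Rham–Witt groups commute with reflexive coequalizers.

The hypothesis on the cotangent complex shows that $\Omega^a_{A_\bullet}$ resolves $\Omega^a_A$. Suppose that the exact forms $B\Omega^a_{A_\bullet}$ resolve $B\Omega^a_A$, as they do for $a=0$. The Cartier sequence
$$0\to B\Omega^a\to Z\Omega^a\to\Omega^a\to0$$
gives the same property for $Z\Omega^a$. It then follows for $B\Omega^{a+1}=\Omega^a/Z\Omega^a$, and so for all $a$ by induction.

On ind-smooth algebras, [Il, I.3.9] gives exact sequences
$$0\to\Omega^a/B_r\xrightarrow{V^r}\ker(W_{r+1}\Omega^a\to W_r\Omega^a)\to\Omega^{a-1}/Z_r\to0,$$
where $B_r\subset Z_r$ are the higher boundaries and cycles. Moreover, $Z_r\Omega^a/B_r\Omega^a\cong\Omega^a$ and $Z_r\Omega^a/Z_{r+1}\Omega^a\cong B\Omega^{a+1}$.

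So $M^a_{m,i,j}$ has a finite natural filtration with quotients of the form $\Omega^b$ or $B\Omega^b$. Its higher homotopy on $A_\bullet$ therefore vanishes. This proves Theorem 1. ∎

### Proof of Corollary 2

Write $\alpha=\alpha_m-\alpha_n$ and $\beta=\beta_m-\beta_n$. If $\alpha\ge h'$, the map $V^\alpha F^\beta$ into $M^a_{n,i,j}$ is zero.

Conversely, suppose that this map is zero and $\alpha<h'$. Apply it to $F^\alpha\omega$ and compose with $F^{\epsilon'}$. We find that $p^\alpha F^{\beta+\epsilon'}\omega=0$ in $W_{h'}\Omega^a$ for every $\omega$.

By Popescu's theorem [Po], $A$ is ind-smooth. So $p^\alpha$ and $R^\alpha$ have the same kernel on $W_{h'}\Omega^a$ [Il, I.3.4]. Thus $F^{\beta+\epsilon'}\omega$ has zero image in $\Omega^a$. These images form $Z_{\beta+\epsilon'}\Omega^a$ [Il, I.3.11], which surjects onto $\Omega^a$. Hence $\Omega^a=0$. This proves the criterion.

For the bound, each relevant $i$ satisfies $i\ge9p\kappa^2/n$. We may assume $s'\ge1$. Then $d=p^{s'-1}j>n(i+1)/p>9\kappa^2$, so
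$$\alpha\ge c_{s'-1}>d/\kappa-1\ge3\sqrt d-1\ge\log_2d+1\ge s'\ge h'.\qquad∎$$

## 6. Vanishing with finite coefficients

We use the fact that $K(\mathbb Z_p)^\wedge_p$ lies in the thick subcategory generated by $ku^\wedge_p$. For odd $p$ it is $J\vee\Sigma J\vee\Sigma^3ku^\wedge_p$, where $J$ is the fibre of a map $ku_p^\wedge\to\Sigma^2ku_p^\wedge$ ([BM]; see also [BlM]). For $p=2$ it is built by two cofibre sequences from the same three spectra, with $J=K(\mathbb F_3)^\wedge_2$ [Ro].

**Proposition 6.1.** *There is an integer $L=L(p,N)\ge1$ with the following property. For every ring $A$ and every $d\ge2\kappa Lp^{8\kappa L+1}$, the map*
$$X/p^N\otimes B_d(m)\to X/p^N\otimes B_d(n)$$
*is equivariantly null.*

*Proof.* Call an equivariant map *negligible* if it becomes null after tensoring with $ku/p$, with trivial action.

Consider the spectra $W$ for which there is an $L$ such that $W\otimes-$ kills every composite of $L$ negligible maps. They form a thick subcategory, since the values of $L$ add in a cofibre sequence. This subcategory contains $ku/p$, and hence $K(\mathbb Z_p)/p^N$. Choose $L$ for the latter spectrum.

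The trace $K(\mathbb Z_p)\to\mathrm{THH}(\mathbb Z_p)=\mathrm{THH}(\mathbb Z)$ is unital, and it is equivariant for the trivial action on the source. Since $X$ is a $\mathrm{THH}(\mathbb Z)$-module, $X/p^N$ is an equivariant retract of $K(\mathbb Z_p)/p^N\otimes X$. By (G2), it now suffices to write
$$S_d(\lfloor d/m\rfloor)\to S_d(\delta')$$
as a composite of $L$ negligible maps.

The interval $(\lfloor d/m\rfloor,\delta']$ contains at least $d/\kappa-1$ integers. Divide it into $L$ consecutive intervals, each containing at least
$$\ell=\lfloor(d/\kappa-1)/L\rfloor\ge d/(2\kappa L)$$
integers. Then $\lfloor\log_p\ell\rfloor\ge8\kappa L$. If $p^k\le\ell$, each such interval $I$ contains at least $\ell/(2p^k)$ multiples of $p^k$. Therefore
$$\sum_{c\in I}(p^{v_p(c)}-1)=\sum_{k\ge1}(p^k-p^{k-1})\,\#\{c\in I:p^k\mid c\}\ge\frac{\ell\lfloor\log_p\ell\rfloor}{4}\ge d.\tag{6.1}$$

Write $ku^*(B\mathbb T)=\mathbb Z[z][[y]]$, with $z$ the Bott class. The Euler class of $\mathbb C(c)$ is $e_c=((1+zy)^c-1)/z$. Modulo $p$, it is a unit times $z^{p^w-1}y^{p^w}$, where $w=v_p(c)$.

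By (6.1), $\prod_{c\in I}e_c$ lies in the ideal $(p,e_d)$. Since $e_d$ restricts to zero on $BC_d$, this product is divisible by $p$ in $ku^*(BC_d)$.

Multiplication by $p$ is null on the $ku$-module $ku/p$, because $\pi_1(ku/p)=0$. Hence the Euler map
$$ku/p\to ku/p\otimes S^{\oplus_{c\in I}\mathbb C(c)}$$
is $C_d$-equivariantly null. Tensor with the preceding representation sphere and induce from $C_d$ to $\mathbb T$. This shows that the inclusion corresponding to $I$ is negligible. ∎

### Proof of Theorem 4

Take $C=9L+4$, and let $q\ge\max(2D+4,p^{C\kappa})$. Since $\kappa>1$, we have $q\ge4\kappa Lp^{8\kappa L+2}$. Work modulo $p^N$ throughout.

Fix $j$, and choose the least $r\ge0$ with $q\le2\delta'_{r+1}$. We claim that
$$\pi_qZ_j(n)\to\pi_qH'_r\tag{6.2}$$
is injective.

Let $\Phi$ be the fibre of Frobenius on $X/p^N$. It has no homotopy above degree $D$. By (G3), the fibre of $\varphi\colon H'_k\to T'_{k+1}$ is $(\Phi\otimes B_{p^kj}(n))^{h\mathbb T}$. By (G1), this has no homotopy above degree $D+2\delta'_k+2$.

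If $k<r$, minimality of $r$ gives $2\delta'_k\le 2\delta'_r/p<q/2$. Hence $D+2\delta'_k+2<q$. Lemma 2.1 now shows that the fibre of $Z_j(n)\to H'_r$ has trivial $\pi_q$. This proves the claim.

Put $d=p^rj$. Since $q\le2\delta'_{r+1}<2pd$, Proposition 6.1 applies to $d$. So $H_r\to H'_r$ is null. The composite of $f_*$ with the injection (6.2) factors through this map, and therefore $f_*$ vanishes on $\pi_qZ_j(m)$. This holds for every $j$, so (2.1) proves the theorem. ∎

### Sharpness

**Proposition 6.2.** *Let $\mathcal O=\mathbb Z_p[p^{1/p^\infty}]^\wedge_p$.*

1. *If $m>n\ge2$, then $f_*$ is nonzero on $K_{2i+1}(\mathcal O,m;\mathbb Z_p)$ for every $i\ge0$.*
2. *If $m>n\ge4$ and $m(i+1)\le p^{\kappa/2-1}$, then $f_*$ is nonzero on $K_{2i+1}(\mathcal O,m;\mathbb Z/p)$.*
3. *If $n<m\le2n-2$, then $f_*$ is nonzero on $K_{2p+2}(\mathbb Z,m)$ for every prime $p>m+1$.*

Taking $m=n+1$ in (2) shows that no bound subexponential in $\kappa$ is possible in Theorem 4. Part (3) shows that integral vanishing fails even for $\mathbb Z$.

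*Proof.* Take $\xi=p-[p^\flat]$ and $j=1$. For $n\ge2$, the corresponding summand of the target surjects onto $W_1(\mathcal O)=\mathcal O$. We have $c_0=0$. For $r\ge1$, the element $\theta\varphi^{-r}(\xi)=p-p^{1/p^r}$ has valuation $p^{-r}$. By (5.3), the image of $1$ in $\mathcal O$ has finite valuation $\sum_rc_rp^{-r}$. This proves (1).

We have $c_r<p^r/\kappa+1$, and $c_r=0$ if $p^r\le n$ or $r\ge s$. So the valuation is less than $s/\kappa+2/n$. Under the hypotheses of (2), $s\le\kappa/2$, and the valuation is less than $1$. The image is therefore nonzero modulo $p$. Since $K_{2i+1}(-;\mathbb Z_p)/p$ embeds naturally in $K_{2i+1}(-;\mathbb Z/p)$, this proves (2).

For (3), take $j=m+1$. Neither $m$ nor $n$ divides $j$, and $\delta_0=\delta'_0=1$. By (G1) and (G2), $H_0\to H'_0$ is an equivalence between copies of $\Sigma^3\mathrm{THH}(\mathbb Z)$. By Bökstedt's calculation, their $\pi_{2p+2}$ is $\mathbb Z/p$.

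Since $\delta_1\ge p+1$, Lemma 2.1 shows that $\pi_{2p+2}Z_j(m)\to\pi_{2p+2}H_0$ is bijective. So $f_*$ is nonzero after $p$-completion. The integral groups are finitely generated [AGH], so $f_*$ is nonzero integrally. ∎
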